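# True tautologies and an intermediate theory at the Tarski boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every countable recursively saturated model of PA has a full satisfaction class that satisfies internal induction and all propositional tautologies of the model. Thus propositional soundness is conservative for satisfaction. This answers a question of Cieśliński, who recently proved that it is not conservative for truth based on the numerals $S^n0$. We then add the axiom that all sentences $\varphi(c_0)\vee\dots\vee\varphi(c_n)\to\exists x\,\varphi(x)$ are true, where the constant $c_i$ names $i$. The resulting theory proves local reflection for PA, but not uniform $\Sigma_2$-reflection. So a purely logical truth principle can be nonconservative and still arithmetically weaker than $\mathsf{CT}_0$.

## 1. Introduction

### Known results

The theory $\mathsf{CT}^-$ of compositional truth, without induction for the truth predicate, is conservative over PA [KKL, EV]. Adding $\Delta_0$-induction for truth gives $\mathsf{CT}_0$, which proves uniform reflection for PA [L]. The line between conservative and nonconservative extensions is called the *Tarski boundary*.

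Enayat and Pakhomov [EP] proved that disjunctive correctness is equivalent to $\mathsf{CT}_0$. So are closure under propositional proofs [C1], the truth of all logical validities [C2], and the principle that a true disjunction has a true disjunct [CLW]. Natural principles provable in $\mathsf{CT}_0$ have appeared to be either conservative or equivalent to it, a pattern known as the "Many Faces" phenomenon [W2].

The main outstanding case was *propositional soundness*: all tautologies are true ([C1]; [EP, arXiv version, Question 5.4]). Wcisło [W1] showed that it yields $\mathsf{CT}_0$ when combined with quantifier-free correctness. Cieśliński [C3] has now removed that hypothesis. His proof uses the syntactic identity of $S^k(S^n0)$ and $S^{k+n}0$. He asks whether propositional soundness is conservative for satisfaction in a relational language [C3, Question 2]. He also asks whether the Tarski boundary is invariant under such changes of presentation.

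### New results

Let $L=\{0,S,+,\times,<\}$, with logical symbols $=,\neg,\vee,\exists$, and let $\mathsf{EA}=I\Delta_0+\exp$. As in [KKL], we name numbers by constants. The formalized language $L^c$ has a constant $c_a$ for every number $a$.

A sentence is *prime* if it is atomic or begins with $\exists$. It is a *tautology* if every coded truth assignment to primes gives it value 1. For an $L$-theory $V\supseteq\mathsf{EA}$, the theory $\mathsf{CT}^c[V]$ adds to $V$ a predicate $T$ of $L^c$-sentences with these axioms:

- $T$ is correct on atomic sentences, where $c_a$ denotes $a$.
- $T\neg\varphi\leftrightarrow\neg T\varphi$, and $T(\varphi\vee\psi)\leftrightarrow T\varphi\vee T\psi$.
- $T\exists x\,\varphi(x)\leftrightarrow\exists a\,T\varphi(c_a)$.

We consider three further axioms, in which $\varphi$ and $n$ are quantified inside the theory.

- **PS.** Every tautology is true.
- **IC** (internal induction). $T\varphi(c_0)\wedge\forall a\,(T\varphi(c_a)\to T\varphi(c_{a+1}))\to\forall a\,T\varphi(c_a)$.
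- **EG** (existential generalization). $T\big(\bigvee_{i\le n}\varphi(c_i)\to\exists x\,\varphi(x)\big)$.

**Theorem A.** *For every $V\supseteq\mathsf{EA}$, the theory $\mathsf{CT}^c[V]+\mathsf{PS}$ is conservative over $V$. If $V\supseteq\mathsf{PA}$, so is $\mathsf{CT}^c[V]+\mathsf{PS}+\mathsf{IC}$.*

**Theorem B.**

1. *$\mathsf{CT}^c[\mathsf{EA}]+\mathsf{PS}+\mathsf{EG}$ proves IC, PA, and $\mathrm{Pr}_{\mathsf{PA}}(\ulcorner\gamma\urcorner)\to\gamma$ for every $L$-sentence $\gamma$. In particular, it proves $\mathrm{Con}(\mathsf{PA})$.*
2. *If $V$ contains PA and all true $\Pi_2$ sentences, then $\mathsf{CT}^c[V]+\mathsf{PS}+\mathsf{EG}$ is conservative over $V$. Consequently, $\mathsf{CT}^c[\mathsf{PA}]+\mathsf{PS}+\mathsf{EG}$ does not prove uniform $\Sigma_2$-reflection for PA.*

Intermediate strengths can be manufactured by adding arithmetical axioms, or by asserting the truth of specially designed axiomatizations of PA [EL]. But PS and EG say only that certain logical validities are true. To my knowledge, this is the first theory of that kind shown to lie strictly between PA and $\mathsf{CT}_0$ in arithmetical strength.

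**Corollary C.**

1. *In both the relational and the functional language, compositional satisfaction with internal induction and "every tautology is satisfied by every assignment" is conservative over PA. Every countable recursively saturated model of PA has such a satisfaction class.*
2. *Theorems A and B hold for truth of ordinary $L$-sentences if the term $S^n0+0$ is used as the numeral for $n$.*

*Proof.* (1) Let an assignment satisfy $\varphi$ if $T$ holds of the result of substituting the corresponding constants. Substitution preserves tautologies. Relational atomic formulas can be read as $x+y=z$, and so on. The second assertion follows by resplendence.

(2) No term $S^n0+0$ is a proper subterm of another such term. Hence replacing these terms by the constants $c_n$ commutes with substitution of numerals, and so does the reverse replacement. Both translations preserve all the axioms. ∎

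Part (1) answers Cieśliński's Question 2. Together with his theorem, it shows that the Tarski boundary depends on the presentation.

**Method.** We use valuations that first collapse all constants onto finitely many points. This prevents a long Boolean formula from recognizing which constant was substituted into it. A notion of largeness, suggested by sunflower arguments, keeps almost all prime sentences free to receive new values. We assign those values by recursion on finitely many formulas, as in [EV]. Structural Ramsey theory makes the resulting predicates definable, and a Henkin construction assembles them.

## 2. Large sets of valuations

Except in Section 5, $M$ is an $\aleph_1$-saturated model of EA. "Finite" and "countable" have their external meanings, and "coded" refers to $M$. We identify syntactic objects with their codes and assume that $0$ is not a code.

### Expressions

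Add a second family of individual symbols $u_i$ to the syntax of $M$. The members of $U=\{u_i:i\in\omega\}$ are called *points*. "Constant" always means some $c_a$. A *label* is a point or a constant.

An *expression* is a sentence, in the sense of $M$, built from $L$ and labels. It contains only finitely many points, but it may contain infinitely many constants. Its *rank* is its quantifier depth, an element of $M$.

An *instance* $\varphi[\bar t]$ results from substituting labels $\bar t$ for the points of $\varphi$, listed in order. A *pinning* is a finite partial map $\sigma:M\to U$. The expression $\varphi^\sigma$ results from replacing $c_a$ by $\sigma(a)$ wherever this is defined. We use the same notation for total maps.

Two expressions are *similar* if they differ only in labels, and only finitely many labels occur at the positions where they differ. This is an equivalence relation. An expression is similar to its instances and to its images under pinnings. Two similar expressions are instances of a single expression: wherever they do not carry the same constant, put a point representing the pair of labels found there.

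Primes $\pi,\pi'$ are *$\sigma$-compatible* if $\pi^{\sigma'}=\pi'^{\sigma'}$ for some pinning $\sigma'\supseteq\sigma$.

### Valuations and demands

A *range* $Y$ assigns to each $a\in M$ a set with $\{u_0,u_1\}\subseteq Y(a)\subseteq U$. The following notions are relative to a range.

A *valuation* is a pair $v=(\rho,w)$. Here $\rho:M\to U$ satisfies $\rho(a)\in Y(a)$, and $w$ is a truth assignment to primes. Both are given by coded tables, with default values $u_0$ and $0$ respectively. Let $v(\varphi)$ be the Boolean value of $\varphi^\rho$ under $w$, computed in $M$.

Then $v$ respects $\neg$ and $\vee$ and gives every tautology value 1. The value $v(\varphi)$ depends only on $\rho$ and on the values of $w$ at primes of rank at most that of $\varphi$.

An *equation* for a prime $\pi$ is a condition $v(\pi)=v(\delta)$, where $\delta$ is a finite Boolean combination of truth values and expressions of smaller rank than $\pi$. A *demand* $C$ consists of:

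- a pinning $\sigma$ with $\sigma(a)\in Y(a)$ on its domain;
- one equation for each of finitely many pairwise $\sigma$-incompatible primes.

Let $[C]$ be the set of valuations that satisfy the equations and have $\rho\supseteq\sigma$. We use the same bracket notation for other conditions on valuations.

**Lemma 1.** *For every demand $C$, the set $[C]$ is nonempty.*

*Proof.* We first extend $\sigma$ so that every $\rho$ extending it keeps the primes of $C$ distinct. Consider two of them. Nothing is needed if they differ in more than labels. If they are similar, incompatibility already suffices.

Otherwise, infinitely many pairs of distinct labels face each other in the two primes. Only finitely many of these labels are points or pinned constants. So either two different unpinned constants face each other, or one label faces two different unpinned constants. In either case, pin the two constants to $u_0$ and $u_1$. This separates the primes.

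After treating all pairs, fix $\rho$ extending the pinning. Define $w$ at the distinct primes $\pi^\rho$ in order of rank, as the equations prescribe. ∎

The demand $C$ *avoids* $Z\subseteq M$ if $\operatorname{dom}\sigma\cap Z=\varnothing$ and no prime of $C$ is $\sigma$-compatible with a prime in $Z$. A countable set $Z$ is a *base* for a set $E$ of valuations if $E\cap[C]\ne\varnothing$ for every demand $C$ avoiding $Z$. Call $E$ *large* if it has a base.

Large sets are nonempty, and their supersets are large. A countable superset of a base is a base. By Lemma 1, the set of all valuations has base $\varnothing$.

**Lemma 2.**

1. *If $Z$ is a base for $E$ and $C$ avoids $Z$, then $E\cap[C]$ is large.*
2. *If $E\cup E'$ is large, then $E$ or $E'$ is large.*
3. *Largeness is invariant under finitely supported permutations of $U$ that fix $u_0$ and preserve every $Y(a)$.*

*Proof.* (1) Add to $Z$ the primes of $C$ and the domain of its pinning. If $C'$ avoids this larger set, then $C\cup C'$ is a demand avoiding $Z$, because incompatibility persists when a pinning is extended. So the larger set is a base for $E\cap[C]$.

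(2) Let $Z$ be a base for $E\cup E'$. If $E$ is not large, some $C$ avoiding $Z$ has $E\cap[C]=\varnothing$. Then $E'$ contains the large set $(E\cup E')\cap[C]$.

(3) Such a permutation acts on expressions, valuations and demands, and respects the definitions. ∎

### Coincidences between instances

Call a countable $Z\subseteq M$ *closed* if:

- $\chi^\sigma\in Z$ whenever $\chi\in Z$ is prime and $\sigma$ is a pinning with domain contained in $Z$;
- any two similar primes in $Z$ are instances of a prime in $Z$.

A *$\sigma$-instance* of $\pi$ is an expression $\pi[\bar b]^\sigma$, where $\bar b$ is a tuple of points.

**Lemma 3.** *Let $Z$ be closed and let $\Pi$ be a finite set of primes. There are a finite set of primes $\Pi_0$ with $\Pi\cap Z\subseteq\Pi_0\subseteq Z$, and a finite $A\subseteq M$, with the following property. If $\sigma$ is a pinning defined on all of $A$, and $\sigma_1=\sigma{\restriction}(M\setminus Z)$, then:*

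1. *distinct $\sigma$-instances of members of $\Pi\cup\Pi_0$ are $\sigma_1$-incompatible;*
2. *if a $\sigma$-instance of a member of $\Pi$ is $\sigma_1$-compatible with a prime in $Z$, then it is a $\sigma$-instance of a member of $\Pi_0$.*

*Proof.* Fix $\pi\in\Pi$ and let $\chi$ be similar to $\pi$. Consider pairs $(\bar b,\rho)$, where $\rho:M\to U$ equals $u_0$ at all but finitely many arguments. Say that $(\bar b,\rho)$ *fits* $\chi$ if $\pi[\bar b]^\rho=\chi[\bar b']^\rho$ for some points $\bar b'$.

Such a pair assigns points to all constants and to the points of $\pi$. Fitting $\chi$ means that this assignment satisfies two kinds of equalities:

- where $\chi$ has a constant, the label of $\pi$ gets the same value as that constant;
- where $\chi$ repeats a point, the corresponding labels of $\pi$ get equal values.

By similarity, these equalities generate an equivalence relation $I_\chi$ with finitely many nontrivial pairs. If $\chi$ is an instance of $\chi'$, then fitting $\chi$ implies fitting $\chi'$, so $I_{\chi'}\subseteq I_\chi$.

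If $\pi$ is similar to some prime in $Z$, choose such a prime $\pi_0$ with $I_{\pi_0}$ minimal under inclusion. For any other such $\chi\in Z$, take a common generalization $\chi'\in Z$ of $\chi$ and $\pi_0$. Then $I_{\pi_0}=I_{\chi'}\subseteq I_\chi$. So fitting $\chi$ implies fitting $\pi_0$.

Let $\Pi_0$ consist of these primes $\pi_0$ together with $\Pi\cap Z$. Let $A$ contain the indices of all constants at positions where two similar members of $\Pi\cup\Pi_0$ differ. The $\sigma$-instances of two such members then differ only where both carry points. Therefore:

$(*)$ If they become equal after further constants are replaced by points, they were already equal.

Compatible primes are similar, so (1) follows.

For (2), suppose $(\pi[\bar b]^\sigma)^{\sigma'}=\chi^{\sigma'}$, where $\chi\in Z$ and $\sigma'\supseteq\sigma_1$. Replace $\chi$ by its image under the restriction of $\sigma'$ to $Z\cap\operatorname{dom}\sigma$. This image still lies in $Z$. Now neither $\chi$ nor $\pi[\bar b]^\sigma$ contains a constant indexed by $Z\cap\operatorname{dom}\sigma$, so we may assume $\sigma'\supseteq\sigma$.

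Extend $\sigma'$ to a total map $\rho$ by the value $u_0$. The prime $\chi$ is similar to $\pi$, and $(\bar b,\rho)$ fits $\chi$. It therefore fits $\pi_0$, and $(*)$ gives (2). ∎

## 3. Approximations

Let $W\subseteq U$ be finite and let $\tau$ be a finite relational signature. A *frame* is a finite linearly ordered $\tau$-structure $B$ with $W\subseteq B\subseteq U$. A *rule* is a quantifier-free formula in $\tau\cup\{<\}$ with parameters from $W$.

We use the theorem of Nešetřil–Rödl [NR] and Abramson–Harrington [AH] in the following form.

**Ramsey theorem.** *For every frame $B$ and every $n$, there is a frame $B'$ with this property: every $n$-ary relation on $B'$ pulls back, along some embedding $B\to B'$ fixing $W$, to a relation defined by a rule.*

The usual statement has $W=\varnothing$. To obtain this version, encode the relations and order comparisons involving $W$ by new relations on $B\setminus W$. In the resulting Ramsey structure, discard the elements that do not describe a position in the order of $W$. Reorder the rest by that position first. Copies of $B\setminus W$ are unaffected.

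A *scheme* $\mathfrak S$ consists of:

- a range $Y$ and a finite $W\supseteq\{u_0,u_1\}$, where each $Y(a)$ is $U$ or a subset of $W$;
- a pinning $\sigma$ with values in $W$;
- a finite relational signature $\tau$;
- a finite set $\Phi$ of expressions and, for each $\varphi\in\Phi$, a rule $\varphi^*$ with one variable for each point of $\varphi$.

We require that, for every frame $B$, the following set be large:
$$E_B=\{v=(\rho,w):\rho\supseteq\sigma,\ \text{and } v(\varphi[\bar b])=1\iff B\models\varphi^*(\bar b)\ \text{ for all }\varphi\in\Phi,\ \bar b\in B\}.$$
The scheme is *over $Z$* if $\Phi\cup\operatorname{dom}\sigma\subseteq Z$ and $Z$ is a base for every $E_B$.

Let $L^*$ be the external first-order language containing $L$, all constants $c_a$, and a predicate $P_\varphi$ for each expression $\varphi$. This predicate has one argument for each point of $\varphi$.

An *approximation* is a pair $(\mathfrak S,K)$, where $K$ is an $(L\cup\tau)$-structure with universe $U$, linearly ordered by $<$. It interprets $c_a$ by $\sigma(a)$ and $P_\varphi$ by $\varphi^*$, where these are defined. When we say that it satisfies a sentence, we require it to interpret all the symbols of that sentence.

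Each prime $\pi$ has a *clause*. If $\pi=\exists x\,\psi(x)$, its *matrix* is $\theta=\psi(u)$, where $u$ is the first point after those of $\pi$. Its clause is
$$\forall\bar x\,\big(P_\pi(\bar x)\leftrightarrow\exists y\,P_\theta(\bar x,y)\big).$$
Omit the last argument if the quantifier is vacuous. If $\pi$ is atomic, its clause is
$$\forall\bar x\,\big(P_\pi(\bar x)\leftrightarrow\mathrm{At}(c_\pi,\bar x)\big).$$
Here the $L$-formula $\mathrm{At}(e,\bar x)$ says that the atomic expression $e$ is true when its points denote $\bar x$.

The *basic axioms* are:

1. all logically valid $L^*$-sentences;
2. $P_{\varphi[\bar c]}\leftrightarrow P_\varphi(\bar c)$, for tuples of constants $\bar c$;
3. for expressions without points, $P_{\neg\varphi}\leftrightarrow\neg P_\varphi$ and $P_{\varphi\vee\psi}\leftrightarrow P_\varphi\vee P_\psi$, and $P_\varphi$ whenever $\varphi$ is a tautology;
4. the elementary diagram of $M$;
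5. all clauses.

Axioms of kinds 1–3 hold in every approximation that interprets their symbols. For kinds 2 and 3, take a frame $B$ induced by $K$ and any $v\in E_B$.

The next lemma is the main step. It adds the clauses of primes outside $Z$ without changing any existing predicate.

**Lemma 4 (extension).** *Let $Z$ be closed and let $\Delta$ be a finite set of basic axioms. There are a finite set $\Delta_0$ of clauses of primes in $Z$, a finite set $\Psi$ of expressions, a sentence $\alpha$ of the elementary diagram, and $r\in\omega$, with the following property. Suppose that:*

- *$(\mathfrak S,K)$ is an approximation over $Z$, with pinning $\sigma_0$, that satisfies $\Delta_0$;*
- *$\sigma_1$ is a pinning with domain disjoint from $Z$, and $\sigma_1(a)\in W\cap Y(a)$ on that domain;*
- *$K\models\alpha$ when constants are interpreted by $\sigma=\sigma_0\cup\sigma_1$.*

*Then some approximation $(\mathfrak S',K')$ satisfies $\Delta$, where:*

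- *$\mathfrak S'$ has pinning $\sigma$ and expressions $\Phi\cup\Psi$, and keeps $Y$, $W$ and the old rules;*
- *$K'$ expands $K$ by at most $r$ relations of arity at most $r$, each definable in $K$ with parameters and with quantifier depth at most $r$.*

*Proof.* Let $\Pi$ be the set of primes whose clauses belong to $\Delta$, and take $\Pi_0,A$ from Lemma 3. Let $\Delta_0$ consist of the clauses of $\Pi_0$. Let $\Psi=\{\varphi:P_\varphi\text{ occurs in }\Delta\}$.

For similar atomic $\pi,\pi'\in\Pi\cup\Pi_0$, let $\mathrm{Eq}(\bar x,\bar x')$ equate the labels at corresponding positions. Here the points of $\pi$ are read as $\bar x$, and those of $\pi'$ as $\bar x'$. Only finitely many of these equalities are nontrivial, and $M$ satisfies
$$\forall\bar x\bar x'\,\big(\mathrm{Eq}(\bar x,\bar x')\to(\mathrm{At}(c_\pi,\bar x)\leftrightarrow\mathrm{At}(c_{\pi'},\bar x'))\big).\tag{1}$$
Let $\alpha$ be the conjunction of these sentences, the diagram sentences in $\Delta$, and $c_a=c_a$ for each constant indexed by $A$ or occurring in $\Delta$.

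Now assume the three hypotheses. List $\Pi\setminus Z$ as $\pi_1,\dots,\pi_l$ in nondecreasing order of rank. A $\sigma$-instance of $\pi_j$ is *fresh of index $j$* if it is not a $\sigma$-instance of any member of $\Pi_0\cup\{\pi_1,\dots,\pi_{j-1}\}$.

Call $E$ *$j$-free* if $E\cap[C]$ is large for every finite system $C$ of equations for distinct fresh primes of index greater than $j$. Such a set is large. The notion is invariant under finitely supported permutations fixing $W$ pointwise. Call a scheme $j$-free if all its sets $E_B$ are.

By Lemma 3, $\sigma_1$ together with any finite system of equations for distinct fresh primes is a demand avoiding $Z$. By Lemma 2(1), replacing $\sigma_0$ by $\sigma$ therefore gives a $0$-free scheme.

**Claim.** *Suppose that $\theta$ has smaller rank than $\pi_{j+1}$, or that $j=l$. Then any $j$-free scheme with this $Y,W,\sigma$ can be given a rule for $\theta$ and remain $j$-free.*

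First let $E$ be $j$-free and let $\vartheta$ be an instance of $\theta$. We show that one of the sets $E_i=E\cap[v(\vartheta)=i]$, for $i=0,1$, is $j$-free.

Otherwise there are systems $C_0,C_1$ such that neither $E_i\cap[C_i]$ is large. By adding equations, we may assume that they concern the same primes. Combine their equations $v(\pi)=v(\delta_0)$ and $v(\pi)=v(\delta_1)$ into
$$v(\pi)=v\big((\neg\vartheta\wedge\delta_0)\vee(\vartheta\wedge\delta_1)\big).$$
The rank hypothesis makes this a legitimate system $C$. But $E\cap[C]$ is the union of the two sets $E_i\cap[C_i]$, contradicting Lemma 2(2).

Call a relation $R$ on a frame $B$ *acceptable* if
$$E_B\cap[\,v(\theta[\bar b])=1\iff R(\bar b),\text{ for all }\bar b\in B\,]$$
is $j$-free. Applying the preceding argument to the finitely many instances in turn shows that every frame has an acceptable relation. Acceptability is preserved by pulling back along embeddings fixing $W$. By the Ramsey theorem, every frame therefore has an acceptable relation defined by a rule.

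There are only finitely many rules of the required arity, up to equivalence. Any finitely many frames with the same restriction to $W$ embed over $W$ into one frame. Hence one rule works for all frames with a given restriction to $W$. Combining these rules by cases on that restriction proves the Claim.

**Adding $\pi_j$.** Suppose that we have a $(j-1)$-free scheme and an expansion of $K$ satisfying the clauses of $\Pi_0\cup\{\pi_1,\dots,\pi_{j-1}\}$. Call these the earlier primes. If $\pi_j$ is existential and its matrix has no rule, supply one by the Claim.

Add a relation symbol $R_j$, and define $\pi_j^*(\bar b)$ by cases:

- If $\pi_j[\bar b]^\sigma$ is fresh, use $R_j(\bar b)$.
- Otherwise, use $\pi^*(\bar t)$, where $\pi$ is the first earlier prime with $\pi_j[\bar b]^\sigma=\pi[\bar t]^\sigma$ for some points $\bar t$.

The cases depend only on equalities among $\bar b$ and $W$, and the entries of $\bar t$ come from $\bar b$ and $W$. So this defines a rule.

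In each $E_B$, the new conditions on nonfresh instances already hold. The remaining conditions prescribe truth values for finitely many distinct fresh primes of index $j$. Hence the new scheme is $j$-free.

Interpret $R_j$ by the right-hand side of the clause of $\pi_j$. The clause then holds at fresh instances. If $\pi_j[\bar b]^\sigma=\pi[\bar t]^\sigma$ with $\pi$ earlier, it suffices to check that the right-hand sides of the two clauses agree.

For atomic primes this follows from (1). For existential primes, the matrices satisfy $\theta_j[\bar b,y]^\sigma=\theta[\bar t,y]^\sigma$ for every point $y$. Take an induced frame $B$ containing these points. Since $E_B$ is nonempty, $\theta_j^*(\bar b,y)$ and $\theta^*(\bar t,y)$ agree.

After $l$ steps, use the Claim to add the rest of $\Psi$. All of $\Delta$ now holds. Each $R_j$ was defined either by $\mathrm{At}$ or by one quantifier applied to a rule in the preceding relations. This gives a bound $r$ independent of $(\mathfrak S,K)$. ∎

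## 4. Proof of Theorem A

Call an approximation *admissible* if $Y(a)=U$ for all $a$ and, in case $M\models\mathsf{PA}$, the structure $K$ satisfies full induction in $L\cup\tau$.

Let $\mathrm{Ax}$ consist of the basic axioms and, in case $M\models\mathsf{PA}$, the induction axioms for all unary $P_\varphi$. The extra axioms hold in any admissible approximation that interprets their symbols. When trying to satisfy a finite part of $\mathrm{Ax}$, we may therefore replace them by validities containing those symbols.

A set $\Gamma$ of $L^*$-sentences is *coherent* if every finite subset of $\Gamma\cup\mathrm{Ax}$ is satisfied by an admissible approximation. If $\Gamma$ is coherent, so is $\Gamma\cup\{\eta\}$ or $\Gamma\cup\{\neg\eta\}$. Thus every coherent set extends to a coherent complete theory containing $\mathrm{Ax}$.

**Lemma 5 (naming).** *Let $Z$ be closed, let $a\in M\setminus Z$, and let $\eta(x)$ be an $L^*$-formula. Suppose that, for every finite set $\Delta_0$ of clauses of primes in $Z$ and every $\beta(x)\in\operatorname{tp}^M(a/Z)$, some admissible approximation over $Z$ satisfies $\Delta_0$ and $\exists x\,(\beta(x)\wedge\eta(x))$. Then $\eta(c_a)$ is coherent.*

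*Proof.* Given a finite set $\Delta$ of basic axioms, take $\Delta_0$ and $\alpha$ from Lemma 4. Write $\alpha=\alpha(c_{a_1},\dots,c_{a_n})$, displaying its distinct constants outside $Z$. We may assume $a_1=a$.

Apply the hypothesis to $\beta(x)=\exists y_2\dots y_n\,\alpha(x,y_2,\dots,y_n)$. We obtain an approximation over $Z$ that satisfies $\Delta_0$ and has points $\bar b$ with $\alpha(\bar b)\wedge\eta(b_1)$. Enlarge $W$ to contain $\bar b$, which only reduces the class of frames.

Apply Lemma 4 with $\sigma_1(a_i)=b_i$. The result satisfies $\Delta$ and $\eta(c_a)$. It is admissible because definitional expansions preserve full induction. ∎

**Lemma 6.** *The empty set is coherent. If $\exists x\,\eta(x)$ is coherent, then $\eta(c_a)$ is coherent for some $a\in M$.*

*Proof.* Consider the scheme with $\Phi=\tau=\varnothing$, $W=\{u_0,u_1\}$ and $\sigma=\{0\mapsto u_0\}$. It is over the closed set $\{0\}$. Choose $K\equiv M$ with universe $U$, in which $u_0,u_1$ are $0,1$. Lemma 5, with $a=1$ and the formula $x=x$, proves the first assertion.

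For the second, take a countable $\mathcal H\prec H(\lambda)$ containing $M$ and $\eta$, with $\lambda$ sufficiently large. The set $Z=M\cap\mathcal H$ is closed.

Every scheme in $\mathcal H$ is over $Z$. Indeed, its finite sets $\Phi$ and $\operatorname{dom}\sigma$ are contained in $Z$. Each of its frames $B$ belongs to $\mathcal H$, so $E_B$ has a base in $\mathcal H$. That base is countable, and hence contained in $Z$.

Extend $\exists x\,\eta(x)$ to a coherent complete theory $\Gamma$. Take a model of $\Gamma$ and a witness $b$ for $\eta$. By saturation, some $a\in M$ realizes the $L$-type of $b$ over the constants indexed by $Z$.

If $a\in Z$, then $\eta(c_a)\in\Gamma$. Otherwise, $\Gamma$ contains $\exists x\,(\beta\wedge\eta)$ for every $\beta\in\operatorname{tp}^M(a/Z)$. Each such sentence, together with finitely many clauses of primes in $Z$, is satisfied by an admissible approximation. By elementarity there is one in $\mathcal H$, and it is over $Z$. Lemma 5 applies. ∎

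Now carry out a Henkin construction with coherent sentences. Lemma 6 and the usual bookkeeping give a countable $M'\subseteq M$ and a coherent complete theory in the language
$$L\cup\{c_a:a\in M'\}\cup\{P_\varphi:\varphi\in M'\},$$
with witnesses among the constants. This theory contains every member of $\mathrm{Ax}$ in its language. Its canonical model has universe $M'$, and the elementary diagram gives $M'\prec M$.

For $L^c$-sentences $\varphi\in M'$, let $T\varphi$ hold exactly when $P_\varphi$ does. The basic axioms give compositionality and PS. If $M\models\mathsf{PA}$, the additional axioms give IC. Every completion of $V$ has an $\aleph_1$-saturated model, so Theorem A follows. ∎

## 5. Proof of Theorem B(1)

Let $(M,T)$ be any model of $\mathsf{CT}^c[\mathsf{EA}]+\mathsf{PS}+\mathsf{EG}$. By PS, every finite set of true sentences is satisfied by a coded truth assignment. Compactness gives $N\succ M$ and a truth assignment $w\in N$ such that
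$$w(\varphi)=1\iff T\varphi\qquad\text{for all sentences }\varphi\in M.$$

Fix $n\in M$, and put
$$A=[0,n]^M,\qquad B=\{i\in N:i\le n,\ w(c_i\le c_n)=1\}.$$
For each formula $\varphi(\bar x)\in M$ with finitely many free variables, interpret a relation $R_\varphi$ on $B$ by $w(\varphi(c_{\bar i}))=1$. Its restriction to $A$ is given by $T\varphi(c_{\bar a})$. We regard $A\subseteq B$ as structures in this relational language, without logical identity.

**We claim that $A\prec B$.** Every relation definable in $B$ with parameters from $A$ is some $R_\varphi$. This is clear for Boolean operations and parameters, after renaming free variables if necessary. Existential quantification over $B$ is expressed by the $M$-formula
$$\bigvee_{i\le n}\big(c_i\le c_n\wedge\varphi(\bar x,c_i)\big).$$
If a unary $R_\varphi$ is nonempty in $B$, the corresponding disjunction has $w$-value 1, so it is true. By EG, $R_\varphi$ has an element in $A$. The Tarski–Vaught test proves the claim.

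Consequently $R_{x=y}$ is a congruence on $B$, and $R_{x<y}$ linearly orders the quotient. The set $B$ and each $R_\varphi$ are coded in $N$. So every nonempty unary $R_\varphi$ has a least element in this order. By elementarity the same holds in $A$. As $n$ was arbitrary, IC holds, and therefore $M\models\mathsf{PA}$.

Inside $N$, the quotient is a finite linear order, isomorphic to $[0,m]$ for some $m\le n$. Its relations $R_{x+y=z}$ and $R_{x\times y=z}$ satisfy the recursion conditions for the restricted graphs of addition and multiplication, because they do so in $A$. Induction in $N$ identifies them with those graphs. Thus, for every standard sentence $\delta$ of relational arithmetic,
$$[0,n]^M\models\delta\iff[0,m]^N\models\delta.\tag{2}$$

Suppose $M\models\mathrm{Pr}_{\mathsf{PA}}(\ulcorner\gamma\urcorner)$. Write this $\Sigma_1$ statement relationally as $\delta=\exists p\exists y\,\delta_0(p,y)$. Here $p$ is the proof, and all quantifiers of $\delta_0$ are bounded by variables. Choose $n$ least such that $[0,n]\models\delta$. Then $\gamma$ has a proof with code at most $n$.

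By (2) and minimality, $m=n$. Counting in $N$ now shows that $B=[0,n]^N$ and that $R_{x=y}$ is the identity on it.

We can therefore use the selector formula of [EP, Lemma 4.4]. For any coded sequence $\langle\varphi_i(y):i\le n\rangle$ in $M$, put
$$\theta(x,y)=\bigvee_{i\le n}(x=c_i\wedge\varphi_i(y)).$$
Evaluating under $w$ gives
$$T\theta(c_a,c_b)\iff T\varphi_a(c_b)\qquad(a,b\in M,\ a\le n).\tag{3}$$

By recursion in $M$, associate with each $L$-formula $\psi$ a formula $\psi^\circ(y)$ about assignments $y$. For atomic $\psi$, use the standard satisfaction formula with parameter $c_\psi$. Let $\circ$ commute with $\neg$ and $\vee$, and put
$$(\exists v_i\psi)^\circ(y)=\exists z\,\big(\mathrm{Var}(c_i,y,z)\wedge\exists y\,(y=z\wedge\psi^\circ(y))\big).$$
Here $\mathrm{Var}(i,y,z)$ says that the assignments $y,z$ differ at most at $v_i$.

For $\psi\le n$, define $\mathrm{Sat}(\psi,s)$ by $T\psi^\circ(c_s)$. This relation satisfies Tarski's clauses. By (3), every set definable in $(M,\mathrm{Sat})$ has the form $\{a:T\eta(c_a)\}$. So IC gives full induction in $(M,\mathrm{Sat})$.

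All formulas in our proof of $\gamma$, and their subformulas, have codes at most $n$. The usual soundness induction along that proof shows that $\mathrm{Sat}$ satisfies $\gamma$. Since $\gamma$ is standard, $M\models\gamma$. ∎

For comparison, suppose that $\Delta_0$-induction for $T$ is added to $\mathsf{CT}^c[\mathsf{PA}]$. Then $T$ is piecewise coded and agrees with Boolean evaluation. Hence PS, EG and IC hold, and (3) holds for every $n$. The same argument then gives uniform reflection. So Theorem B also separates $\mathsf{PS}+\mathsf{EG}$ from $\Delta_0$-induction within the setting of constants.

## 6. Proof of Theorem B(2)

Let $M$ be an $\aleph_1$-saturated model of PA and all true $\Pi_2$ sentences. We repeat Section 4 with approximations in which every $Y(a)$ is contained in $W$.

Whenever it interprets the symbols, such an approximation satisfies
$$P_{\bigvee_{i\le n}\psi(c_i)}\to\exists x\,P_{\psi(u_0)}(x)\tag{4}$$
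for each $L^c$-formula $\psi(x)$. To see this, take an induced frame $B$ and $v\in E_B$. If the disjunction has value 1, some $\psi(c_i)$ has value 1. Then so does $\psi(\rho(i))$, and $\rho(i)\in W\subseteq B$.

The difficulty is that a constant must now be pinned inside a finite set. We will arrange that all pinned constants denote standard numbers of $K$.

### Tame approximations

Fix a well-ordered cofinal set $D\subseteq M$ containing $0$. An approximation is *tame* if:

- **(T1)** $W=\{u_0,\dots,u_m\}$, the point $u_i$ is the number $i$ of $K$ for $i\le m$, and each $Y(a)$ is an initial segment of $W$.
- **(T2)** The largest element $h$ of $\operatorname{dom}\sigma$ belongs to $D$ and bounds the indices of all constants occurring in $\Phi$. Also, $Y(a)=W$ for $a>h$.
- **(T3)** If $a\le h$ and $d$ is the least element of $D\cap\operatorname{dom}\sigma$ with $d\ge a$, then $\sigma(d)\in Y(a)$.

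A *widening* of its scheme replaces $W$ by $W'=\{u_0,\dots,u_{m'}\}$, where $m'\ge m$. It also replaces $Y(a)$ by $W'$ for $a>h$.

**Lemma 7.** *A widening is a scheme.*

*Proof.* Fix a frame $B\supseteq W'$ and a base $Z$ for $E_B$ relative to the old range. Call $c_a$ *high* if $a>h$. Whenever a prime in $Z$ has only finitely many high constants, add to $Z$ all results of replacing these by points. The set $Z$ remains countable. By saturation, choose $e$ above the indices of all constants occurring in primes of $Z$.

Let $C$ be a demand for the new range that avoids $Z$, with pinning $\kappa$. Form $\varphi^\dagger$ by replacing each high $c_a$ by $\kappa(a)$ if this is defined, and by $c_{a+e}$ otherwise. Let $C^\dagger$ consist of $\kappa{\restriction}[0,h]$ and the translated equations. We check that it is a demand avoiding $Z$.

Given a pinning $\mu\supseteq\kappa{\restriction}[0,h]$, define $\mu'\supseteq\kappa$ as follows. It agrees with $\mu$ on $[0,h]$. For $a>h$ outside $\operatorname{dom}\kappa$, it has value $\mu(a+e)$ whenever that is defined. If $\mu$ identifies two primes of $C^\dagger$, then $\mu'$ identifies the original primes, which is impossible.

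Suppose next that $(\pi^\dagger)^\mu=\chi^\mu$, with $\pi$ from $C$ and $\chi\in Z$. The expressions $\pi^\dagger$ and $\chi$ have no high constant in common, so $\mu$ pins all their high constants. Replacing those of $\chi$ according to $\mu$ gives a prime $\chi_1\in Z$. Then $\pi^{\mu'}=\chi_1^{\mu'}$, contradicting the choice of $C$.

There is therefore a valuation $(\rho,w)\in E_B\cap[C^\dagger]$ for the old range. Let $\rho'$ agree with $\rho$ on $[0,h]$ and with $\kappa$ on its domain, and put $\rho'(a)=\rho(a+e)$ elsewhere. Since $\varphi^{\rho'}=(\varphi^\dagger)^\rho$, the valuation $(\rho',w)$ meets $C$. By (T2), it also meets the conditions defining $E_B$. ∎

### Standard witnesses

The *size* $s$ of a tame approximation is the sum of $m$, $|\tau|$ and the arities in $\tau$. Fix increasing primitive recursive functions $F_0\le F_1\le\cdots$ such that every primitive recursive function is bounded by one of them.

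Call the approximation *$k$-sound* if:

- $K\models I\Sigma_k(\tau)$;
- every $\Sigma_2$ sentence of $L$ with Gödel number at most $F_k(s)$ that holds in $K$ is true.

We use the following standard reflection fact. For all $k,n$ there is $k'$ such that, for every finite relational $\tau$ and every $\Sigma_n(\tau)$ formula $\zeta$,
$$I\Sigma_{k'}(\tau)\vdash\forall\bar y\,\big(\zeta(\bar y)\to\mathrm{Con}(I\Sigma_k(\tau)+\zeta(\dot{\bar y}))\big).\tag{5}$$
This is the relativized reflection theorem for fragments of PA, proved by cut elimination and partial truth definitions; see [HP, Chapter I, §4]. The bound is independent of $\tau$, since finitely many relations can be coded by one predicate.

**Lemma 8.** *For every $L^*$-formula $\eta(\bar y)$ and every $k$, there is $k'$ with the following property. Suppose that a tame $k'$-sound approximation $(\mathfrak S,K)$ of size $s$ satisfies $\exists\bar y\,\eta$. Then there are $m'\ge m$ and $K'\models I\Sigma_k(\tau)$ with universe $U$ such that:*

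- *$u_i$ is the number $i$ of $K'$ for $i\le m'$;*
- *$(\mathfrak S,K')\models\eta(\bar b)$ for some $\bar b$ from $\{u_0,\dots,u_{m'}\}$;*
- *every $\Sigma_2$ sentence with Gödel number at most $F_k(s+m')$ that holds in $K'$ is true.*

*Proof.* Assume $k\ge2$. Translate $\eta$ into $L\cup\tau$ by substituting the rules for predicates, and numerals for parameters and constants. Put the rules in disjunctive normal form and number the symbols of $\tau$ consecutively. The resulting formula $\eta'$ has quantifier depth independent of the scheme. Its Gödel number is bounded by a primitive recursive function of $s$.

Let $\zeta(\bar y,z,d)$ say:

> $\eta'(\bar y)$; the numbers $\bar y$ and $m$ are at most $z$; and every true $\Sigma_2$ sentence with Gödel number at most $F_k(s+z)$ has a witness at most $d$.

The complexity of $\zeta$ is bounded independently of the scheme. For sufficiently large $k'$, strong $\Sigma_2$-collection gives $K\models\exists\bar y\,z\,d\,\zeta$. By (5), $K$ then satisfies
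$$\exists\bar y\,z\,d\ \mathrm{Con}\big(I\Sigma_k(\tau)+\zeta(\dot{\bar y},\dot z,\dot d)\big).$$
This is a $\Sigma_2$ sentence of $L$. Its Gödel number is at most $g(s)$, for a primitive recursive $g$ depending only on $\eta$ and $k$. Choose $k'$ so that also $F_{k'}\ge g$. Then the sentence is true.

Hence some countable $K'\models I\Sigma_k(\tau)$ satisfies $\zeta(\bar n,m',d)$ for standard $\bar n,m',d$. Rename its elements as required. Any $\Sigma_2$ sentence within the stated bound that holds in $K'$ has a standard witness there, and is therefore true. ∎

### The Henkin construction

Let $\mathrm{Ax}$ now consist of the basic axioms and the sentences (4). Call $\Gamma$ *coherent* if, for every $k$, every finite subset of $\Gamma\cup\mathrm{Ax}$ is satisfied by a tame $k$-sound approximation. As before, coherent sets extend to coherent complete theories.

**Lemma 9.** *Lemma 5 holds for this notion of coherence, provided its hypothesis supplies, for every $k$, a tame $k$-sound approximation all of whose widenings are over $Z$.*

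*Proof.* Fix a finite set $\Delta$ of basic axioms and a target level $k$. Take $\Delta_0,\Psi,\alpha,r$ from Lemma 4.

Let $A$ consist of $a$ and the indices of the constants in $\alpha$. For each $e\in A$ bounded by a member of $D\cap Z$, add to $A$ the element
$$e^+=\min\{d\in D\cap Z:d\ge e\}.$$
Also add some $h'\in D$ above $Z$, above $A$, and above the indices of all constants in $\Psi$. Strengthen $\alpha$ to describe the order on $A$. Write it as $\alpha(c_{a_1},\dots,c_{a_n})$, where $a_1=a,a_2,\dots,a_n$ enumerate $A\setminus Z$.

Choose $k_1$ with $F_{k_1}(x)\ge F_k(x+r+r^2)$ for all $x$. Choose it also so that $I\Sigma_{k_1}(\tau)$ yields $\Sigma_k$-induction in any expansion by relations defined with quantifier depth at most $r$. This choice is independent of $\tau$.

Apply Lemma 8 with $k_1$ to the formula
$$\bigwedge\Delta_0\wedge\alpha(\bar y)\wedge\eta(y_1).$$
The hypothesis supplies a sufficiently sound approximation, with pinning $\sigma_0$. We obtain $K'$, $m'$ and witnesses $\bar b$. Widen the scheme to $m'$. It remains over $Z$.

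Put $\sigma_1(a_i)=b_i$. We check that $b_i\in Y(a_i)$. If $a_i>h$, this holds by widening. If $a_i\le h$, then $a_i^+$ is the least element of $D\cap\operatorname{dom}\sigma_0$ above $a_i$. By $\alpha$ and (T3),
$$b_i\le\sigma_0(a_i^+)\in Y(a_i),$$
so (T1) gives $b_i\in Y(a_i)$.

Lemma 4 now gives an approximation satisfying $\Delta$ and $\eta(c_a)$. Its size is at most $s+m'+r+r^2$, so it is $k$-sound. It satisfies (T1), and it satisfies (T2) with $h'$.

For (T3), let $e\le h'$, and let $d$ be the least element of $D\cap\operatorname{dom}\sigma$ with $d\ge e$. There is nothing new to check if $e>h$ or $d\in\operatorname{dom}\sigma_0$. Otherwise $d<h$, and $d^+$ is the least element of $D\cap\operatorname{dom}\sigma_0$ above $e$. Thus $\sigma(d)\le\sigma_0(d^+)\in Y(e)$, as required. ∎

The proof of Lemma 6 now applies, with Lemma 9 in place of Lemma 5.

- For the initial approximation, take $Y(a)=\{u_0,u_1\}$. It is tame, and all its widenings are over $\{0\}$. It is $k$-sound for every $k$, because $K\equiv M$ satisfies PA and all true $\Pi_2$ sentences.
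- For the witness step, also put $D$ into $\mathcal H$. Every widening of a scheme in $\mathcal H$ belongs to $\mathcal H$, so it is over $M\cap\mathcal H$.

The Henkin construction gives $M'\prec M$ with a compositional predicate satisfying PS. The sentences (4) give EG. This proves the conservativity assertion.

Finally, suppose that $\mathsf{CT}^c[\mathsf{PA}]+\mathsf{PS}+\mathsf{EG}$ proved uniform $\Sigma_2$-reflection for PA. That principle is equivalent over PA to a single sentence. By conservativity, it would follow from $\mathsf{PA}+\gamma$ for some true $\Pi_2$ sentence $\gamma$. Applying reflection to $\neg\gamma$ gives
$$\mathsf{PA}+\gamma\vdash\mathrm{Con}(\mathsf{PA}+\gamma),$$
contrary to Gödel's second incompleteness theorem. ∎

## 7. Remarks

In both constructions, $\bigwedge_{i\le n}(S^i0=S^i0)$ is false for every nonstandard $n$. Indeed, given any countable set, some demand avoiding it falsifies a conjunct. So quantifier-free correctness fails, as [W1] would lead one to expect.

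These models also lack the overspill property for conjunctions stated in the arXiv version of [W2]. For the numerals $S^n0$, that property follows from [C3]. The rank argument given for it does not apply to our models. It passes from equality of truth values to a comparison of ranks, whereas those ranks are defined by propositional provability.

We have not determined the exact arithmetical consequences of $\mathsf{CT}^c[\mathsf{PA}]+\mathsf{PS}+\mathsf{EG}$. Nor do we address [C3, Question 1], in which the quantifier axiom ranges over all closed terms.
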